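\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\lL}{\mathcal{L}}
\newcommand{\eE}{\mathcal{E}}
\newcommand{\Aa}{\mathbf{A}}
\newcommand{\Bb}{\mathbf{B}}
\newcommand{\hf}{\widehat{HF}}
\newcommand{\hfk}{\widehat{HFK}}
\newcommand{\spinc}{\mathrm{Spin}^c}
\newcommand{\dt}{\mathcal{D}^{\tau}}
\newcommand{\dtgz}{\mathcal{D}^{\tau}_{>0}}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\im}{im}

\title{L-Space Intervals from the K\"unneth Formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
J.~Rasmussen and S.~D.~Rasmussen showed that the L-space fillings of a Floer
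simple manifold form an interval whose endpoints can be read from the Turaev
torsion. We give a short proof of this theorem, with integer coefficients, from
the surgery and K\"unneth formulas of Ozsv\'ath and Szab\'o. The main point is
that a certain difference set attached to the torsion is additive under connected
sum of knots. The same observation reproves the Rasmussens' theorem on gluing two
Floer simple manifolds.
\end{abstract}
\maketitle

\section{Introduction}

An \emph{L-space} is a rational homology sphere whose Heegaard Floer homology
$\hf$ is $\Z$ in every $\spinc$ structure. Boyer, Gordon, and Watson \cite{BGW}
have conjectured a characterization of the prime L-spaces in terms of their
fundamental groups. Many tests of their conjecture begin by finding the L-spaces
among the Dehn fillings of a given manifold, and the standard tool for this is a
theorem of J.~Rasmussen and S.~D.~Rasmussen \cite{RR}. The purpose of this paper
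is to give a simpler proof of that theorem.

Let $Y$ be a compact connected oriented three-manifold whose boundary is a torus,
and let $\iota:H_1(\partial Y)\to H_1(Y)$ be induced by inclusion. The slopes on
$\partial Y$ form a rational projective line $Sl(Y)$, in which each nonzero
$v\in H_1(\partial Y)$ determines a point $[v]$. We write $Y(\alpha)$ for the Dehn
filling along $\alpha$, $K_\alpha\subset Y(\alpha)$ for its core, and
$\lL(Y)\subset Sl(Y)$ for the set of slopes whose fillings are L-spaces.

\begin{definition}
A knot $K$ in a rational homology sphere $M$ is \emph{Floer simple} if
$\hfk(K)\simeq\Z^{|H_1(M)|}$. The manifold $Y$ is \emph{Floer simple} if one of
the knots $K_\mu\subset Y(\mu)$ is.
\end{definition}

For such a $Y$, the group $H_1(Y)$ has rank one. Fix a surjection
$\phi:H_1(Y)\to\Z$, and abbreviate $\phi\circ\iota$ to $\phi$. The
\emph{homological longitude} $[l]$ is the slope on which $\phi$ vanishes. We
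expand the Turaev torsion \cite{Turaev} as a series $\tau(Y)=\sum a_h[h]$ over
$h\in H_1(Y)$, with $\phi$ bounded below on the support
$S=\{h \mid a_h\neq0\}$. The support is well defined up to translation, so the
following sets do not depend on how the torsion is normalized.

\begin{definition}
Let $\eE(Y)=\{x-y \mid x\notin S,\ y\in S\}\subset H_1(Y)$, and put
\begin{align*}
\dt(Y)&=\{h\in\eE(Y)\cap\im\iota \mid \phi(h)\geq0\},\\
\dtgz(Y)&=\{h\in\eE(Y)\cap\im\iota \mid \phi(h)>0\}.
\end{align*}
\end{definition}

\begin{theorem}[{\cite[Theorem 1.6]{RR}}]\label{Thm:Interval}
Let $Y$ be Floer simple. When $\dtgz(Y)$ is empty,
$\lL(Y)=Sl(Y)\setminus\{[l]\}$. Otherwise, $\lL(Y)$ is a closed interval bounded
by two consecutive slopes of $\iota^{-1}(\dtgz(Y))$, and this interval contains
$[\mu]$ in its interior whenever $K_\mu$ is Floer simple.
\end{theorem}

\subsection{Splicing}
We regard a Dehn filling as a special case of a splice $Y_1\cup_TY_2$, the closed
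oriented manifold obtained by gluing two manifolds along their common boundary
torus $T$. Objects associated to $Y_i$ carry the subscript $i$.
Theorem~\ref{Thm:Interval} comes from the following criterion.

\begin{prop}\label{Prop:Criterion}
Suppose that $\mu\in H_1(T)$ is primitive, that the cores of $Y_1(\mu)$ and
$Y_2(\mu)$ are Floer simple, and that $[l_1]\neq[l_2]$. Choose the signs of the
$\phi_i$ so that $\phi_i(\mu)>0$, and define $\psi:H_1(T)\to\Q$ by
$\psi=\phi_1/\phi_1(\mu)-\phi_2/\phi_2(\mu)$. Then $Y_1\cup_TY_2$ fails to be an
L-space if and only if some $v\in H_1(T)$ satisfies
$$\psi(v)>0,\qquad \iota_1(v)\in\eE(Y_1),\qquad -\iota_2(v)\in\eE(Y_2).$$
\end{prop}

If $Y_2$ is a solid torus with meridian $\alpha$, the first and third conditions
are linear inequalities which say that $v$ lies between $\mu$ and $\alpha$. Thus,
as $\alpha$ moves away from $\mu$, the filling remains an L-space until $\alpha$
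passes a slope of $\iota^{-1}(\dtgz)$. This is Theorem~\ref{Thm:Interval}. For
general $Y_2$, the criterion leads to the second main result of \cite{RR}.

\begin{theorem}[{\cite[Theorem 6.2]{RR}}]\label{Thm:Splice}
Let $Y_1$ and $Y_2$ be Floer simple, put $\lL_i=\lL(Y_i)$, and assume that the
interiors $\lL_1^\circ$ and $\lL_2^\circ$ have a slope on $T$ in common. If
$\dt(Y_1)$ and $\dt(Y_2)$ are both nonempty, then $Y_1\cup_TY_2$ is an L-space
exactly when $\lL_1^\circ\cup\lL_2^\circ$ contains every slope. If one of them is
empty, it is an L-space exactly when $\lL_1\cup\lL_2$ contains every slope.
\end{theorem}

\subsection{Discussion}
We know of two earlier proofs of Theorem~\ref{Thm:Interval}. The original one
\cite{RR} is the closest to ours, and we take our framework from it. A filling is
written as integer surgery on a connected sum, following \cite{OSRat}, and this
surgery is tested by a criterion which originates in \cite{RasLens}. In
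\cite{RR}, the slope $\mu$ is first moved so as to satisfy size and coprimality
conditions. This step rests on the structure theorem for knots with L-space
surgeries \cite{OSLens,BBCW} and on Turaev's comparison of the torsion with the
Thurston norm. The knot Floer homology of the connected sum is then written out in
coordinates, and the test is reduced to a system of congruences and inequalities.
We replace all of this with one identity, equation~\eqref{Eq:Additive} below,
which holds for every Floer simple slope and takes a few lines to prove. A
truncated form of the identity, for $Y_2$ a solid torus and $\mu$ large, occurs
within the computation in \cite[Section 4.7]{RR}. It becomes exact once we work
with all of $\eE(Y)$, including the classes on which $\phi$ is negative.

The second proof is due to Hanselman, J.~Rasmussen, and Watson \cite{HRW2}. It is
a short argument in plane geometry, but it starts from their immersed curve
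invariant \cite{HRW1}. It therefore depends on bordered Floer homology, the
classification of extendable type D structures, the pairing theorem for curves,
and the descriptions of L-space slopes and of the torsion in terms of curves. It
is carried out over $\F_2$. Our proof uses none of this theory and works over
$\Z$. Beyond the definitions, it needs three standard facts: the formula for the
Euler characteristic of $\hfk$, the integer surgery formula, and the K\"unneth
formula. No result of \cite{RR} is assumed.

For splices, the bordered methods go further than ours. Over $\F_2$, they give a
gluing theorem for all boundary incompressible $Y_1$ and $Y_2$ \cite{HRW1}, while
we keep the hypothesis of \cite{RR} that $\lL_1^\circ$ and $\lL_2^\circ$ meet.

\subsection{Organization}
Section~\ref{Sec:HFK} states the facts we quote. We prove
Proposition~\ref{Prop:Criterion} in Section~\ref{Sec:Simple} and deduce
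Theorem~\ref{Thm:Interval} in Section~\ref{Sec:Interval}.
Section~\ref{Sec:Gluing}, on which nothing else depends, contains the proof of
Theorem~\ref{Thm:Splice}.

\section{Knot Floer homology and the mapping cone}\label{Sec:HFK}

In this section, $Y(\mu)$ is a rational homology sphere and $K=K_\mu$ is oriented
so that its meridian is $\mu$. We choose signs so that $\phi(\mu)>0$, put
$H=H_1(Y)$, and omit $\iota$ when adding boundary classes to elements of $H$.

\subsection{Knot Floer homology}
After choosing an origin, we identify the relative $\spinc$ structures on $Y$
with $H$. For $x\in H$, let $C_x$ be the complex $CFK^\infty(Y(\mu),K,x)$ of
\cite[Section 3]{OSRat}. It is generated by the triples $[\mathbf{x},i,j]$ in
which $\mathbf{x}$ is a generator of a doubly pointed Heegaard diagram with
relative $\spinc$ structure $x-(i-j)\mu$. The differential increases neither $i$
nor $j$, and $U$ lowers both by one. We use braces to denote subquotients. The
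subquotient at a single lattice point has homology
\begin{equation}\label{Eq:Point}
H_*(C_x\{(i,j)\})=\hfk(K,x-(i-j)\mu).
\end{equation}
We will use the finitely generated complexes
$$A_x=C_x\{\max(i,j)=0\},\qquad B_x=C_x\{i=0\}.$$
The second computes $\hf(Y(\mu))$ in the $\spinc$ structure corresponding to the
coset $x+\Z\mu$. In particular, its Euler characteristic is $1$.

\begin{theorem}[\cite{Juhasz,FJR}]\label{Thm:Chi}
Up to multiplication by $\pm H$,
$$\sum_{x\in H}\chi(\hfk(K,x))\,[x]=(1-[\mu])\,\tau(Y).$$
\end{theorem}

To match this with the references, recall that $\hfk(K)$ is the sutured Floer
homology of $Y$ with two meridional sutures \cite{Juhasz}. By the main theorem of
\cite{FJR}, its Euler characteristic is the torsion of the pair $(Y,R_-)$. Here
$R_-$ is an annulus with core $\mu$, whose torsion is $(1-[\mu])^{-1}$.

\subsection{The mapping cone}
Let $\lambda$ be a longitude of $K$, oriented parallel to $K$. There are natural
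projections from $A_x$ to $C_x\{i=0\}$ and to $C_x\{j=0\}$. Call the first
$\mathsf{v}:A_x\to B_x$. Composing the second with the homotopy equivalence
$C_x\{j=0\}\simeq B_{x+\lambda}$ of \cite{OSRat} gives
$\mathsf{h}:A_x\to B_{x+\lambda}$.

\begin{theorem}[{\cite[Theorem 6.1]{OSRat}}]\label{Thm:Cone}
Suppose $\phi(\lambda)\neq0$. The $\spinc$ structures on $Y(\lambda)$ correspond
to the cosets $x+\Z\lambda\subset H$, and the associated summand of
$\hf(Y(\lambda))$ is the homology of the mapping cone of
$$\mathsf{v}+\mathsf{h}:\bigoplus_{k\in\Z}A_{x+k\lambda}\longrightarrow
\bigoplus_{k\in\Z}B_{x+k\lambda}.$$
\end{theorem}

The statement in \cite{OSRat} concerns $HF^+$. This is its usual hat version,
obtained by passing to the kernel of $U$ on the chain level.

\subsection{Splicing and connected sums}\label{SubSec:Sum}
Consider a splice $Y_1\cup_TY_2$ and a basis $\mu,\lambda$ of $H_1(T)$ such that
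both $Y_i(\mu)$ are rational homology spheres. Let $K_i\subset Y_i(\mu)$ be the
cores. We recall why the splice is an integer surgery on $K'=K_1\#K_2$.

Insert a collar $T\times I$ between the two pieces, and divide $T$ into annuli $Z$
and $Z'$ with core $\mu$, each meeting $\lambda$ in one arc. Then
$Y'=Y_1\cup(Z\times I)\cup Y_2$ is the complement of $K'$, and $\mu$ is its
meridian. By the Mayer--Vietoris sequence,
$$H_1(Y')=\big(H_1(Y_1)\oplus H_1(Y_2)\big)\big/\,\Z(\mu,-\mu).$$
We write $\langle x_1,x_2\rangle$ for the class of $(x_1,x_2)$. The rest of the
splice is the solid torus $Z'\times I$. The boundary $\lambda'$ of its meridian
disk $(\lambda\cap Z')\times I$ meets $\mu$ once, and the square
$(\lambda\cap Z)\times I$ gives a homology from $\lambda'$ to
$\langle\lambda,-\lambda\rangle$. Thus $\lambda'$ is a longitude of $K'$, and
\begin{equation}\label{Eq:Splice}
Y_1\cup_TY_2=Y'(\lambda'),\qquad \iota(\lambda')=\langle\lambda,-\lambda\rangle.
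\end{equation}

\begin{theorem}[{\cite[Section 5]{OSRat}}]\label{Thm:Kunneth}
If the groups $\hfk(K_i)$ are free, then for a suitable choice of origin,
$$\hfk(K',x)\simeq\bigoplus_{\langle x_1,x_2\rangle=x}
\hfk(K_1,x_1)\otimes\hfk(K_2,x_2).$$
\end{theorem}

\section{Floer simple manifolds}\label{Sec:Simple}

We keep the notation of Section~\ref{Sec:HFK}, and now assume that $K$ is Floer
simple.

\subsection{Heights and the torsion}
Since $\chi(B_x)=1$, equation~\eqref{Eq:Point} shows that each of the
$|H_1(Y(\mu))|$ cosets of $\Z\mu$ in $H$ contributes to the rank of $\hfk(K)$.
Each must therefore contribute a single copy of $\Z$, in even degree. So $Y(\mu)$
is an L-space, and the support $G\subset H$ of $\hfk(K)$ meets every coset once.
Define the \emph{height} $\hgt:H\to\Z$ by
$$\hgt(g+n\mu)=n\qquad(g\in G,\ n\in\Z).$$
By Theorem~\ref{Thm:Chi}, $\tau(Y)=\sum_{g\in G}\sum_{n\geq0}[g+n\mu]$ up to
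$\pm H$. Hence we may take
\begin{equation}\label{Eq:Support}
S=\{\hgt\geq0\},\qquad\text{so that}\qquad \eE(Y)=\{\hgt<0\}-\{\hgt\geq0\}.
\end{equation}
Here and below, $P-Q$ denotes the set $\{p-q\mid p\in P,\ q\in Q\}$.

The function $\hgt-\phi/\phi(\mu)$ is invariant under translation by $\mu$, so it
is bounded. Consequently $\phi$ is bounded above on $\eE(Y)$, and $\dtgz(Y)$ is
finite.

\subsection{Integer surgery}
The next lemma is the coloring criterion of \cite[Proposition 3.6]{RR} and
\cite[Lemma 4.8]{RasLens}, and the proof follows theirs.

\begin{lemma}\label{Lem:Surgery}
Let $\lambda$ be a longitude of $K$, with either orientation, such that
$\phi(\lambda)>0$. Then $Y(\lambda)$ fails to be an L-space if and only if
$k\lambda\in\{\hgt<0\}-\{\hgt>0\}$ for some $k>0$.
\end{lemma}

\begin{proof}
By \eqref{Eq:Point}, $C_x\{(i,j)\}$ has homology $\Z$ on the diagonal
$i-j=\hgt(x)$ and is acyclic elsewhere. This diagonal meets each of the regions
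defining $A_x$ and $B_x$ in one point, so both complexes have homology $\Z$. The
map $\mathsf{v}$ is the composite
$$A_x\twoheadrightarrow C_x\{i=0,\ j\leq0\}\hookrightarrow B_x.$$
If $\hgt(x)\geq0$, the kernel of the first arrow and the cokernel of the second
are acyclic, so $\mathsf{v}_*$ is an isomorphism. If $\hgt(x)<0$, the middle term
is acyclic, so $\mathsf{v}_*=0$. Symmetrically, $\mathsf{h}_*$ is an isomorphism
if $\hgt(x)\leq0$ and is zero otherwise.

Let $\lambda_0=\pm\lambda$ be oriented parallel to $K$. Fix $x$, put
$e_k=\hgt(x+k\lambda_0)$, and let $\Aa_k$ and $\Bb_k$ be the homologies of
$A_{x+k\lambda_0}$ and $B_{x+k\lambda_0}$. These groups are free, so the cone in
Theorem~\ref{Thm:Cone} has the same homology as the zigzag
$$\cdots\xrightarrow{\ \mathsf{h}_*\ }\Bb_k\xleftarrow{\ \mathsf{v}_*\ }\Aa_k
\xrightarrow{\ \mathsf{h}_*\ }\Bb_{k+1}\xleftarrow{\ \mathsf{v}_*\ }\Aa_{k+1}
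\xrightarrow{\ \mathsf{h}_*\ }\cdots.$$
The zigzag breaks just after $\Aa_k$ if $e_k>0$, and just before it if $e_k<0$.
As $|e_k|\to\infty$ in both directions, it falls into finite pieces, one for each
pair of consecutive nonzero terms $e_j,e_k$ with $j<k$. All the arrows in a piece
are isomorphisms, so its homology is $\Z$ if it has an odd number of groups, and
$0$ otherwise. The piece consists of the odd number of groups from $\Bb_{j+1}$ to
$\Bb_k$, together with $\Aa_j$ if $e_j<0$ and $\Aa_k$ if $e_k>0$. The total is odd
exactly when $e_j$ and $e_k$ have opposite signs.

The homology of the cone is therefore free, and its rank is the number of sign
changes in $(e_k)$. Reversing the sequence does not alter this number, so we may
use the sequence $\hgt(x+k\lambda)$, which runs from $-\infty$ to $+\infty$. It
changes sign more than once if and only if some positive term precedes a negative
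one. This happens for some $x$ if and only if the condition in the lemma holds.
\end{proof}

\subsection{Proof of Proposition~\ref{Prop:Criterion}}
We use the notation of Section~\ref{SubSec:Sum}. By Theorem~\ref{Thm:Kunneth}, the
knot $K'$ is Floer simple, and the support of $\hfk(K')$ is
$\langle G_1,G_2\rangle$. Its height function is thus
$$\hgt\langle x_1,x_2\rangle=\hgt_1(x_1)+\hgt_2(x_2).$$
By adding a multiple of $(\mu,-\mu)$ to $(x_1,x_2)$, we can give $\hgt_2(x_2)$ any
value we like. Choosing the value $-1$ for classes of negative height and $0$ for
classes of positive height, we find that
\begin{align*}
\{\hgt<0\}&=\mu+\big\langle\{\hgt_1<0\},\{\hgt_2<0\}\big\rangle,\\
\{\hgt>0\}&=\mu+\big\langle\{\hgt_1\geq0\},\{\hgt_2\geq0\}\big\rangle.
\end{align*}
Subtracting and using \eqref{Eq:Support} gives
\begin{equation}\label{Eq:Additive}
\{\hgt<0\}-\{\hgt>0\}=\big\langle\eE(Y_1),\eE(Y_2)\big\rangle.
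\end{equation}

Now $\psi(\mu)=0$, and $\psi\neq0$ because $[l_1]\neq[l_2]$. Complete $\mu$ to a
basis $\mu,\lambda$ with $\psi(\lambda)>0$. The projection $\phi'$ for $Y'$ is a
positive multiple of
$\langle x_1,x_2\rangle\mapsto\phi_1(x_1)/\phi_1(\mu)+\phi_2(x_2)/\phi_2(\mu)$, so
$\phi'(\lambda')>0$. By \eqref{Eq:Splice}, Lemma~\ref{Lem:Surgery}, and
\eqref{Eq:Additive}, the splice fails to be an L-space if and only if, for some
$k>0$, the class $\langle k\lambda,-k\lambda\rangle$ has a representative in
$\eE(Y_1)\times\eE(Y_2)$. Its representatives are the pairs
$(\iota_1(v),-\iota_2(v))$ with $v\in k\lambda+\Z\mu$. As $k$ runs over the
positive integers, these $v$ are precisely the classes with $\psi(v)>0$. \qed

\section{The interval of L-space slopes}\label{Sec:Interval}

\begin{proof}[Proof of Theorem~\ref{Thm:Interval}]
Let $K_\mu$ be Floer simple, with $\mu$ oriented so that $\phi(\mu)>0$. We have
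seen that $Y(\mu)$ is an L-space, and $Y(l)$ is not a rational homology sphere.
Let $\alpha$ be any other slope, oriented so that $\phi(\alpha)>0$.

We apply Proposition~\ref{Prop:Criterion} with $Y_1=Y$ and with $Y_2$ the solid
torus whose meridian is $\alpha$. The core of the lens space $Y_2(\mu)$ is Floer
simple, since its genus one diagram has a single generator in each $\spinc$
structure. The torsion of $Y_2$ is $1+t+t^2+\cdots$, so $\eE(Y_2)=\{\phi_2<0\}$.
If we write $v=a\mu+b\alpha$ with $a,b\in\Q$, then
$$\phi_2(v)=a\,\phi_2(\mu),\qquad\psi(v)=b\,\phi(\alpha)/\phi(\mu).$$
So $Y(\alpha)$ fails to be an L-space if and only if $\iota^{-1}(\eE(Y))$ contains
a class $a\mu+b\alpha$ with $a,b>0$. Since $\phi$ is positive on such classes, we
may replace $\eE(Y)$ by $\dtgz(Y)$ in this statement.

Give $Sl(Y)$ the projective coordinate $\pi(v)=(\mu\cdot v)/\phi(v)$, for which
$\pi(\mu)=0$ and $\pi(l)=\infty$, and let
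$P=\pi(\iota^{-1}(\dtgz(Y)))\subset\Q$. What we have shown is that
$$\pi(\lL(Y))=\{r\in\Q\mid
\text{no point of $P$ lies strictly between $0$ and $r$}\}.$$
If $\dtgz(Y)$ is empty, this is all of $\Q$, as claimed. Suppose it is nonempty.
The preimage under $\iota$ of each of its finitely many elements is a coset of
$\ker\iota$, and $\ker\iota$ is generated by a nonzero multiple of $l$. Hence $P$
is a finite union of arithmetic progressions, each unbounded in both directions.
Moreover $0\notin P$, since $S+n\mu\subset S$ for $n>0$. So $P$ has a greatest
negative element $r_-$ and a least positive element $r_+$. These are consecutive
in $P$, and $\pi(\lL(Y))=[r_-,r_+]$.
\end{proof}

\noindent{\bf Remark.}
The complement of $\eE(Y)$ is $\{h\mid S+h\subset S\}$, which is closed under
addition (compare \cite[Proposition 4.1]{RR}). So if a positive multiple of $v$
lies in $\iota^{-1}(\dtgz(Y))$, then $v$ does too. In particular, the endpoints
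are represented by primitive elements of this set.

\smallskip
\noindent{\bf Example.}
Let $Y$ be the complement of the right-handed trefoil, with its usual basis $m,l$.
Then $\tau(Y)=1+t^2+t^3+\cdots$, so $\dtgz(Y)=\{\iota(m)\}$, and its lifts $m+nl$
have slopes $1/n$. The core of $+5$ surgery is a simple knot in a lens space, and
hence Floer simple. The neighbors of $5$ among the slopes $1/n$ are $1$ and
$\infty$, so $\lL(Y)=[1,\infty]$.

\section{Gluing along a torus}\label{Sec:Gluing}

\subsection{Interior slopes}
To apply Proposition~\ref{Prop:Criterion} in the setting of
Theorem~\ref{Thm:Splice}, we need a slope which is Floer simple for both pieces.
The following fact is derived in \cite[Section 3.1]{RR} from the structure theorem
of \cite{OSLens}. A parity argument is enough.

\begin{lemma}\label{Lem:Interior}
If $[\mu]$ is in the interior of $\lL(Y)$, then $K_\mu$ is Floer simple.
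\end{lemma}

\begin{proof}
We first recall the large surgery argument. If $\phi(y)\gg0$, then on $A_y$ the
map $\mathsf{v}$ is an isomorphism and $\mathsf{h}=0$. If $\phi(y)\ll0$, then
$\mathsf{h}$ is a homotopy equivalence and $\mathsf{v}=0$. Fix $x$, and take a
longitude $\lambda$ parallel to $K_\mu$ with $\phi(\lambda)\gg0$. In
Theorem~\ref{Thm:Cone}, the terms other than $A_x$ then form an acyclic
subcomplex. As $[\lambda]$ is close to $[\mu]$, the filling $Y(\lambda)$ is an
L-space, so $H_*(A_x)=\Z$.

Now use coefficients in $\F=\F_p$. The complex $A_x^-=C_x\{i\leq0,\ j\leq0\}$ is
graded, free, and finitely generated over $\F[U]$, and $A_x^-/UA_x^-=A_x$. Its
homology is therefore $\F[U]$. Since $C_x$ is obtained from $A_x^-$ by inverting
$U$, this homology injects into $H_*(C_x)=\F[U,U^{-1}]$, which lies in even
degrees. The same holds for the subcomplex
$C_x\{i\leq-1,\ j\leq0\}\simeq A^-_{x+\mu}$, whose homology thus injects into
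$H_*(A_x^-)$. It follows that the quotient $C_x\{i=0,\ j\leq0\}$ has homology only
in even degrees.

Varying $x$ in its coset, we see that every subcomplex
$F_n=C_x\{i=0,\ j\leq n\}$ of $B_x$ has even homology. Reversing the orientation
of $Y$ preserves $\lL(Y)$ and dualizes the filtered complex $B_x$, so every
quotient $B_x/F_n$ has even homology as well. The connecting maps therefore
vanish, and each $H_*(F_n)$ injects into $H_*(B_x)=\F$. Hence
$$\bigoplus_n\hfk(K_\mu,x+n\mu;\F)=\bigoplus_nH_*(F_n/F_{n-1})\simeq\F.$$
This holds for every $x$ and every prime $p$, so $\hfk(K_\mu)$ is free of rank
$|H_1(Y(\mu))|$.
\end{proof}

\subsection{Proof of Theorem~\ref{Thm:Splice}}
If $[l_1]=[l_2]$, then the splice is not a rational homology sphere and this slope
lies in neither $\lL_i$, so the theorem holds. Assume that $[l_1]\neq[l_2]$, and
pick $[\mu]\in\lL_1^\circ\cap\lL_2^\circ$. By Lemma~\ref{Lem:Interior}, both cores
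are Floer simple. Changing the sign of $\phi_i$ replaces the expansion
$\sum_{n\geq0}[n\mu]$ of $(1-[\mu])^{-1}$ by $-\sum_{n<0}[n\mu]$. This replaces
$S_i$ by its complement and $\dt(Y_i)$ by its negative, so we may assume
$\phi_i(\mu)>0$.

Take a basis $\mu,\lambda$ with $\psi(\lambda)>0$, and use the coordinate
$\sigma(a\mu+k\lambda)=a/k$ on slopes. Let $V=\{a\mu+k\lambda\mid k>0\}$ and
$$X_1=\{v\in V\mid\iota_1(v)\in\eE(Y_1)\},\qquad
X_2=\{v\in V\mid-\iota_2(v)\in\eE(Y_2)\}.$$
Proposition~\ref{Prop:Criterion} says that the splice is an L-space if and only if
$X_1\cap X_2=\emptyset$. We convert this into a statement about slopes by a
Euclidean descent, an idea which is also used in \cite[Section 6]{RR}.

\begin{lemma}\label{Lem:Descent}
$X_1\cap X_2=\emptyset$ if and only if $\sigma(u)<\sigma(w)$ for all $u\in X_1$
and $w\in X_2$.
\end{lemma}

\begin{proof}
The inequalities clearly imply disjointness. Conversely, suppose the sets are
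disjoint, but that $\sigma(u)\geq\sigma(w)$ for some $u\in X_1$ and $w\in X_2$.
Choose such a pair whose $\lambda$-coordinates $j$ and $k$ have the least possible
sum. Recall that the complement of $\eE(Y_i)$ is closed under addition and
contains $\mu$. If $j=k$, then $u=w+n\mu$ with $n\geq0$, which is impossible
because $w\notin X_1$. If $j>k$, then $u-w\in X_1$, again because $w\notin X_1$.
Since $\sigma(u)$ is a weighted average of $\sigma(w)$ and $\sigma(u-w)$, we have
$\sigma(u-w)\geq\sigma(w)$, and the pair $(u-w,w)$ contradicts minimality. If
$j<k$, the pair $(u,w-u)$ does so in the same way.
\end{proof}

Let $\ell_i=\sigma(l_i)=-\phi_i(\lambda)/\phi_i(\mu)$, so that
$\ell_2-\ell_1=\psi(\lambda)>0$. Let $N_i\subset\Q$ be the complement of $\lL_i$
in the coordinate $\sigma$. By Theorem~\ref{Thm:Interval}, $N_i=\{\ell_i\}$ if
$\dtgz(Y_i)$ is empty. Otherwise $N_i$ is an open interval containing $\ell_i$,
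bounded by the least and greatest slopes of $\iota_i^{-1}(\dtgz(Y_i))$. Put
$r_1=\sup N_1$ and $r_2=\inf N_2$.

We have $\phi_1(a\mu+k\lambda)=k\,\phi_1(\mu)\,(a/k-\ell_1)$, so the set
$\sigma(X_1)$ is as follows.
\begin{enumerate}
\item It contains every rational number less than $\ell_1$. Indeed, $\phi_1$ is
bounded below on $S_1$, so every class with $\phi_1<0$ belongs to $\eE(Y_1)$.
\item It contains $\ell_1$ if and only if $\dt(Y_1)$ has a torsion element.
Indeed, the torsion classes in $\im\iota_1$ are the positive multiples of
$\iota_1(l_1)$, for either orientation of $l_1$.
\item Its elements greater than $\ell_1$ are the slopes of
$\iota_1^{-1}(\dtgz(Y_1))$ greater than $\ell_1$.
\end{enumerate}
Thus $\sup\sigma(X_1)=r_1$, and the supremum is attained if and only if $\dt(Y_1)$
is nonempty. Symmetrically, $\inf\sigma(X_2)=r_2$, and the infimum is attained if
and only if $\dt(Y_2)$ is nonempty.

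If both $\dt(Y_i)$ are nonempty, Lemma~\ref{Lem:Descent} shows that the splice is
an L-space if and only if $r_1<r_2$. Since $\ell_1<\ell_2$, this says that $N_1$
and $N_2$ have disjoint closures, that is, that $\lL_1^\circ\cup\lL_2^\circ$
contains every slope. If some $\dt(Y_i)$ is empty, the condition is instead
$r_1\leq r_2$. As each $N_i$ is either $\{\ell_i\}$ or an open interval about
$\ell_i$, this says that $N_1\cap N_2=\emptyset$, that is, that $\lL_1\cup\lL_2$
contains every slope. \qed

\end{document}
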